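\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\Cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\square}

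\title[Uniform moment estimates for the SHF]{Uniform two-sided moment estimates\\ for the Stochastic Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82B44; Secondary: 60H15, 60K35.}
\keywords{Fractional Moments, Gaussian Convexity, Intermittency, Lyapunov Exponents, Stochastic Heat Flow}

\begin{document}

\begin{abstract}
For every real $p>0$, we determine the $p$-th moment of the mass that the Critical 2D Stochastic Heat Flow gives to a ball, up to multiplicative constants depending only on $p$. The estimate is uniform in the time, the disorder strength and the radius, up to the diffusive scale. It is the sharp form of an upper bound of Berger, Turchi and Zygouras. It also settles their log-normal conjecture for every real order: apart from the trivial orders $0,1,2$, the conjecture is false in general, and we identify exactly the regime where it is true. The main point is that the moments are purely exponential at large times, with no polynomial correction. For $p<1$, this rests on a proof that the flow is intermittent at arbitrarily small orders.
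\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Critical 2D Stochastic Heat Flow (SHF) is a flow of random measures, obtained by Caravenna, Sun and Zygouras \cite{CSZ23} from planar directed polymers in their critical window. Tsai \cite{Tsa24} characterized it by its moments, and showed that it is also the limit of the equation
\begin{equation}\label{eq:SHE}
\partial_t u=\tfrac12\Delta u+\beta_\varepsilon\,\xi_\varepsilon\,u,\qquad t>0,\ x\in\R^2,
\end{equation}
where $\xi_\varepsilon$ is space-time white noise mollified in space by a compactly supported kernel of width $\varepsilon$, and $\beta_\varepsilon$ is critically tuned.

The normalized mass that the SHF gives to a ball has mean one, and two different mechanisms make it degenerate. The first is to shrink the ball, at fixed time and disorder strength. The logarithm of the mass is then asymptotically Gaussian \cite{GT26}. The exponents of its moments were found in \cite{LZ26} for integer orders and in \cite{Hua26} for orders in $(0,1)$, and Liu and Xie \cite{LX26} determined all real moments up to constants depending on the time and the disorder strength. The second mechanism is to increase the time or the disorder strength. Fractional moments then decay exponentially \cite{BCT25}, but the known upper and lower bounds have different constants in the exponent; see \cite{BN26} for the analogous bounds for polymers.

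Berger, Turchi and Zygouras \cite{BTZ26} proved an upper bound on fractional moments which covers both mechanisms at once, and they conjectured that a single log-normal formula describes all moments in all regimes. In this article we find the true order of magnitude of every positive moment, uniformly in all parameters. Three arguments are central:
\begin{enumerate}
\item a regularity estimate, under measures tilted by a power of the mass, which lets us cut and glue the flow in time at the price of a constant factor;
\item a count of rare favorable regions, which shows that the flow is intermittent at all orders $p\in(0,1)$;
\item a contraction inequality, which turns intermittency into the absence of polynomial corrections.
\end{enumerate}

\subsection{Main results for the SHF: all positive moments}

Let $\sZ^\vartheta_{s,t}(\dd x,\dd y)$ be the SHF with disorder parameter $\vartheta\in\R$, normalized as in \cite{Tsa24}. Its mean is $g_{t-s}(y-x)\dd x\dd y$, where $g_t(x)=(2\pi t)^{-1}\e^{-|x|^2/2t}$. We study
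\[
\sZ_t^\vartheta(\cU_r)\coloneqq\int\cU_r(x)\,\sZ_{0,t}^\vartheta(\dd x,\R^2),
\qquad \cU_r\coloneqq\frac{1}{\pi r^2}\mathbf 1_{B(0,r)},
\]
in the range
\begin{equation}\label{eq:range}
t>0,\qquad\vartheta\in\R,\qquad 0<r\le2\sqrt t.
\end{equation}
The conventions of \cite{CSZ23,BTZ26} differ from ours by deterministic rescalings and a constant shift of $\vartheta$, see \cite[Section~1.2]{LX26}. The factor $2$ in \eqref{eq:range} ensures that the range $r\le\sqrt t$ of \cite{BTZ26} is covered in either convention. In that range, \cite[Theorem~1.1]{BTZ26} states that
\begin{equation}\label{eq:BTZ}
\EE\bigl[\sZ_t^\vartheta(\cU_r)^p\bigr]\le C\,\EE\bigl[\sZ_t^\vartheta(\cU_r)^2\bigr]^{c\,p(p-1)},\qquad p\in(0,1),
\end{equation}
for some universal constants $C,c>0$.

To state our results, set $\ell(s)\coloneqq\log(\e+1/s)$ and
\[
T\coloneqq t\,\e^{\vartheta},\qquad R\coloneqq r\,\e^{\vartheta/2},\qquad L\coloneqq\frac{\ell(R^2)}{\ell(T)}.
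\]

\begin{theorem}[Moments of the mass of a ball]\label{thm:main}
There is a function $\lambda\colon(0,\infty)\to\R$ with the following property. For every $p>0$ there is $C_p<\infty$ such that, for all $t,\vartheta,r$ as in \eqref{eq:range},
\begin{equation}\label{eq:main}
\frac1{C_p}\le
\frac{\EE\bigl[\sZ_t^\vartheta(\cU_r)^p\bigr]}{L^{\frac{p(p-1)}2}\,(1+R^2)^{1-p}\,\e^{\lambda(p)T}}
\le C_p.
\end{equation}
\end{theorem}

The first factor in the denominator comes from the times below $\e^{-\vartheta}$, where the flow is nearly log-normal, and the last one from the later times. The middle factor expresses localization: each of the roughly $1+R^2$ cells of side $\e^{-\vartheta/2}$ in the ball contributes to the moment separately.

The range $p>0$ is optimal. Indeed, for $p\le0$, $\vartheta=0$ and $r\ge1$, packing unit balls in $B(0,r)$ and using Jensen's inequality gives $\EE[\sZ_t^0(\cU_r)^p]\le C\,\EE[\sZ_t^0(\cU_1)^p]$, which is incompatible with \eqref{eq:main}.

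\begin{theorem}[The Lyapunov exponent]\label{thm:lambda}
We have $\lambda(1)=0$ and $\lambda(2)=1$. The function $p\mapsto\lambda(p)/p$ is strictly increasing and strictly convex on $(0,\infty)$. In particular,
\begin{gather*}
\tfrac{p(p-1)}2<\lambda(p)<0\quad\text{if }0<p<1,\qquad
0<\lambda(p)<\tfrac{p(p-1)}2\quad\text{if }1<p<2,\\
\lambda(p)>\tfrac{p(p-1)}2\quad\text{if }p>2.
\end{gather*}
\end{theorem}

Together, these theorems identify the admissible exponents in \eqref{eq:BTZ}.

\begin{corollary}[Optimal exponent]\label{cor:optimal}
Let $p\in(0,1)$ and $\kappa>0$. There is a constant $C$ such that $\EE[\sZ_t^\vartheta(\cU_r)^p]\le C\,\EE[\sZ_t^\vartheta(\cU_r)^2]^{-\kappa}$ throughout \eqref{eq:range} if and only if $\kappa<|\lambda(p)|$.
\end{corollary}

\subsection{The log-normal conjecture}

Conjecture~1.3 of \cite{BTZ26} asserts that, for every $p\in\R$,
\begin{equation}\label{eq:conj}
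\EE\bigl[\sZ_t^\vartheta(\cU_r)^p\bigr]=\EE\bigl[\sZ_t^\vartheta(\cU_r)^2\bigr]^{\frac{p(p-1)}2+o(1)}
\end{equation}
along any sequence of parameters with $r\le\sqrt t$ for which the second moment diverges. This is trivial for $p\in\{0,1,2\}$. The next theorem decides it for all other orders, negative ones included.

\begin{theorem}[Exact domain of log-normality]\label{thm:conj}
For every $p\in\R\setminus\{0,1,2\}$ there are $c_p,C_p>0$ such that, throughout \eqref{eq:range},
\begin{equation}\label{eq:defect}
c_pT-C_p\le\Bigl|\log\EE\bigl[\sZ_t^\vartheta(\cU_r)^p\bigr]-\tfrac{p(p-1)}2\log\EE\bigl[\sZ_t^\vartheta(\cU_r)^2\bigr]\Bigr|\le C_p(1+T).
\end{equation}
Consequently, along a sequence for which the second moment diverges, \eqref{eq:conj} holds if and only if $L\to\infty$ and $T=o(\log L)$. It holds up to multiplicative constants, with no $o(1)$, if and only if $T$ stays bounded.
\end{theorem}

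For instance, for fixed $\vartheta$, $t\ge1$ and $r\downarrow0$, the conjecture is true precisely when $t=o(\log\log\frac1r)$.

\subsection{Relation to earlier work}

For fixed $t,\vartheta$ and $r\downarrow0$, Theorems~\ref{thm:main} and~\ref{thm:conj} reduce to the theorem of Liu and Xie \cite{LX26}. Their moment comparison inequality also gives the non-strict comparisons between $\lambda(p)$ and $p(p-1)/2$. The failure of \eqref{eq:conj} for large integers $p$ is implicit in the lower bounds of \cite{GN25,LW26} on high moments. What is new here is the uniformity in all parameters, which requires the exact order at large times, and the strict inequalities at every order.

We borrow several ideas. The Gaussian convexity theorem of Chen \cite{Che23} was applied to the SHF in \cite{LX26}, where its history is discussed. Our treatment of small scales is a variant of the block decompositions of \cite{GT26,Hua26,LX26}. Summing fractional moments over the endpoint goes back to Comets and Vargas \cite{CV06}. The idea of looking for one exceptional peak among many space-time locations is inspired by the work of Junk \cite{Jun22} and Junk and Lacoin \cite{JL24} in dimension $d\ge3$. Our contraction inequality is of the classical Doeblin--Fortet type \cite{DF37}.

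Let us also state the limits of our results. We have no formula for $\lambda(p)$. Our constants depend on $p$; the form \eqref{eq:BTZ}, uniform in $p\in(0,1)$, follows from the case $p=\frac12$ by \cite[Lemma~2.2]{BTZ26}. Finally, we work with the SHF only, and do not sharpen the uniform estimate for discrete polymers in \cite[Theorem~1.5]{BTZ26}.

\subsection{Overview of the rest of the article}
\begin{itemize}[label=\textendash,leftmargin=1.5em]
\item Section~\ref{sec:steps} lists the known facts that we use, states the key estimates, and deduces the main results from them.
\item Section~\ref{sec:glue} develops the tools for cutting and gluing the flow.
\item Section~\ref{sec:large}, the core of the article, treats large times.
\item Section~\ref{sec:small} treats small scales and joins the two regimes.
\item Section~\ref{sec:integer} proves the integer moment estimates used along the way.
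\end{itemize}

\section{Main steps of the proof: small scales and large times}\label{sec:steps}

\subsection{Properties of the flow}

By scaling \cite[Corollary~1.6]{Tsa24}, $\sZ_t^\vartheta(\cU_r)$ has the law of $\sZ_T^0(\cU_R)$. \emph{From now on $\vartheta=0$}, so that $T=t$, $R=r$ and $L=\ell(r^2)/\ell(t)$. We write
\[
Z_{s,t}(f,\psi)\coloneqq\iint f(x)\psi(y)\,\sZ^0_{s,t}(\dd x,\dd y),\qquad Z_t(f)\coloneqq Z_{0,t}(f,1).
\]
Test functions are non-negative, sets are identified with their indicators, and $Z_{s,s}(f,\psi)=\int f\psi$. The $\sigma$-field generated by the flow during $[s,t]$ is $\cF_{s,t}$, and $|\mu|$ is the total mass of a measure $\mu$. We set $\|X\|_p\coloneqq\EE[|X|^p]^{1/p}$ for all real $p\ne0$. Constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, may depend on fixed exponents such as $p$. Any other dependence is indicated.

We use the following facts.

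\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{P:sym} \emph{Symmetries.} The $\sigma$-fields of non-overlapping time intervals are independent, and the law of the flow is invariant under space-time translations. The law of $\sZ^0_{0,t}(\dd x,\dd y)$ is invariant under the exchange of $x$ and $y$ (time reversal). The law of $\sZ^0_{0,t}(\dd x,\dd y)/g_t(y-x)$ is invariant under translations of $y$ alone (shear). These properties hold for \eqref{eq:SHE} by the Feynman--Kac formula, since $\xi_\varepsilon$ is white in time and stationary in space, and they pass to the limit by \cite[Proposition~1.5]{Tsa24}.

\item\label{P:mom} \emph{Integer moments} \cite{GQT21,Tsa24}. For $h\in\N$, the $h$-th moment measure of $\sZ^0_{0,t}$ has a symmetric density $Q_t(x,y)$, $x,y\in\R^{2h}$. It is the kernel of a semigroup of bounded operators on $L^2(\R^{2h})$, recalled in Section~\ref{sec:integer}. In particular
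\begin{equation}\label{eq:var}
\Var[Z_t(f)]=4\pi\int_0^t\langle f,g_{2s}*f\rangle\,\cV(t-s)\dd s,\qquad\cV(t)\coloneqq\int_0^\infty\frac{t^u}{\Gamma(u+1)}\dd u.
\end{equation}
Here $\cV(t)\sim\e^t$ as $t\to\infty$, and $\cV(t)=\ell(t)^{-1}+O(\ell(t)^{-2})$ as $t\downarrow0$.

\item\label{P:CK} \emph{Chapman--Kolmogorov} \cite[Propositions~2.3 and~2.5]{CM24}. Let $f,\psi$ be bounded, with one of them integrable. For $s\le t\le t'\le u$ and $\mu=Z_{s,t}(f,\cdot)$,
\[
Z_{t,u}(g_\delta*\mu,\psi)\xrightarrow[\delta\downarrow0]{L^1}Z_{s,u}(f,\psi),
\qquad
\EE[Z_{s,u}(f,\psi)\mid\cF_{s,t}\vee\cF_{t',u}]=Z_{t',u}(g_{t'-t}*\mu,\psi).
\]
(One passes from continuous compactly supported test functions to these with the first moment.) In particular $t\mapsto Z_t(f)$ is a martingale, so each of its moments is monotone in $t$.

\item\label{P:cvx} \emph{Convexity} \cite{Che23,LX26}. Let $f$ be dominated by a multiple of a heat kernel, let $\psi$ be bounded, and suppose that neither vanishes almost everywhere. Then $q\mapsto\log\|Z_{0,t}(f,\psi)\|_q$ extends to a finite convex function on $\R$. Chen proves this for $\e^F$, with $F$ a convex function of a Gaussian vector, hence for Gaussian polymer partition functions. It passes to limits in law with bounded positive moments and non-zero mean, because convexity then bounds the negative moments too.

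\item\label{P:decay} \emph{Decay} \cite{BCT25}, \cite[Theorem~1.1]{BTZ26}. We have $\EE[Z_t(\cU_1)^{1/2}]\le C\e^{-ct}$ for $t\ge1$.
\end{enumerate}

\subsection{Key estimates}

For $i\in\Z^2$, let $\bx_i\coloneqq i+[-\frac12,\frac12)^2$. Theorem~\ref{thm:main} splits into three regimes.

\begin{proposition}[Small scales]\label{prop:small}
For every $p\in\R$, we have $\EE[Z_t(\cU_r)^p]\asymp L^{p(p-1)/2}$ uniformly in $t\le1$ and $r\le2\sqrt t$.
\end{proposition}

\begin{proposition}[Large times]\label{prop:large}
For every $p>0$ there is $\lambda(p)\in\R$ such that, uniformly in $n\ge1$ integer and $1\le r\le3\sqrt n$,
\[
\EE[Z_n(\cU_r)^p]\asymp r^{2(1-p)}\e^{\lambda(p)n},\qquad
\EE[Z_{0,n}(\bx_0,\bx_0)^p]\asymp\frac1n\,\e^{\lambda(p)n}.
\]
\end{proposition}

\begin{proposition}[Matching]\label{prop:match}
For every $p>0$, we have $\EE[Z_n(\cU_r)^p]\asymp\ell(r^2)^{p(p-1)/2}\e^{\lambda(p)n}$ uniformly in $n\ge1$ integer and $r\le1$.
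\end{proposition}

The main work is Proposition~\ref{prop:large} for $p<1$. We first show that $\EE[Z_n(\bx_0)^p]$ is supermultiplicative and that $\sum_j\EE[Z_{0,n}(\bx_0,\bx_j)^p]$ is submultiplicative, up to constants. This determines both quantities up to a polynomial factor. We then prove that $2\lambda(p/2)<\lambda(p)$, which says that sharing the mass between two distant places is exponentially unfavorable. From this we deduce that the two quantities are comparable.

All three propositions use the following input. For $x\in(\R^2)^h$, let
\[
d(x)\coloneqq\min_{a\ne a'}|x_a-x_{a'}|,\qquad\Lambda_t(x)\coloneqq\frac{\ell(t\wedge d(x)^2)}{\ell(t)}.
\]

\begin{proposition}[Integer moments]\label{prop:integer}
Let $h\ge2$ be an integer and $\gamma\coloneqq\binom h2$. For $t\le1$ and almost all $x,y$,
\begin{equation}\label{eq:kernel}
Q_t(x,y)\le C\,\Lambda_t(x)^\gamma\Lambda_t(y)^\gamma\prod_{a=1}^h\frac1t\,\e^{-2|x_a-y_a|/\sqrt t}.
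\end{equation}
Moreover, for $0<s\le t$ and $t$ small enough (depending only on $h$),
\begin{equation}\label{eq:sharpint}
\EE[Z_t(g_s)^h]=\Bigl(\frac{\ell(s)}{\ell(t)}\Bigr)^{\gamma}\bigl(1+O(1/\ell(t))\bigr).
\end{equation}
\end{proposition}

Note that
\begin{equation}\label{eq:Lambda}
\Lambda_t(x)\le\frac{\ell(s)}{\ell(t)}\Bigl(1+\log_+\frac{s}{d(x)^2}\Bigr)\qquad\text{for }s\le t.
\end{equation}
Integrating \eqref{eq:kernel}, and using \eqref{eq:Lambda} for $x$ and its case $s=t$ for $y$, we get
\begin{equation}\label{eq:intupper}
\bigl\|Z_{0,t}\bigl(g_s,1+|\cdot|/\sqrt t\bigr)\bigr\|_h\le C\Bigl(\frac{\ell(s)}{\ell(t)}\Bigr)^{\frac{h-1}2}\qquad\text{for }s\le t\le1.
\end{equation}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t\le1$, this is Proposition~\ref{prop:small}. For $t\ge1$ we have $\ell(t)\asymp1$, and by \ref{P:CK} the moment at time $t$ lies between those at times $\lfloor t\rfloor$ and $\lceil t\rceil$. Apply Proposition~\ref{prop:match} if $r\le1$, and Proposition~\ref{prop:large} if $r\ge1$, noting that $2\sqrt t\le3\sqrt{\lfloor t\rfloor}$.
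\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
The values at $1$ and $2$ follow from the first moment and \eqref{eq:var}. Put $\Psi(p)\coloneqq\lambda(p)/p$. By Proposition~\ref{prop:large},
\[
\log\|Z_{0,n}(\bx_0,\bx_0)\|_p=n\Psi(p)-\frac{\log n}p+O(1).
\]
The left side is convex in $p$ by \ref{P:cvx}. Hence, for $0<p<q$,
\[
n\Bigl(\Psi(p)+\Psi(q)-2\Psi\bigl(\tfrac{p+q}2\bigr)\Bigr)\ge\Bigl(\frac1p+\frac1q-\frac4{p+q}\Bigr)\log n-C.
\]
The right side is positive for large $n$, so the convex function $\Psi$ is strictly convex. It is non-decreasing by Jensen's inequality, hence strictly increasing. The stated inequalities follow by comparing $\Psi$ with the line $(p-1)/2$, which it meets at $p=1$ and $p=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Write $Z=Z_t(\cU_r)$. By Theorem~\ref{thm:main},
\[
\EE[Z^p]\,\EE[Z^2]^\kappa\asymp L^{\kappa-\frac{p(1-p)}2}(1+r^2)^{1-p-\kappa}\,\e^{(\kappa-|\lambda(p)|)t}.
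\]
Recall that $|\lambda(p)|<p(1-p)/2<1-p$, that $L\ge c$ and that $r^2\le4t$. The right side is therefore bounded if $\kappa<|\lambda(p)|$. Otherwise it diverges as $r^2=t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $Z=Z_t(\cU_r)$ and $\Delta(p)\coloneqq\log\|Z\|_p-(p-1)\log\|Z\|_2$, so that the middle term of \eqref{eq:defect} is $|p\Delta(p)|$. For $p>0$, Theorem~\ref{thm:main} gives
\[
p\Delta(p)=\bigl(\lambda(p)-\tfrac{p(p-1)}2\bigr)t+O(\log(2+t)),
\]
and \eqref{eq:defect} follows from Theorem~\ref{thm:lambda}.

Let $p<0$. The function $\Delta$ is convex and vanishes at $1$ and $2$, so $\Delta(p)\ge\Delta(\frac12)\ge\max(0,ct-C)$. In the other direction, $\|Z\|_p\le CL^{(p-1)/2}$. Indeed, for $r\le1$ we use $\|Z\|_p\le\|Z_{t\wedge1}(\cU_r)\|_p$ and Proposition~\ref{prop:small}, while for $r>1$ we have $L\asymp1$ and $\|Z\|_p\le1$. Since $\|Z\|_2^2\le CL\e^t$, we get $\Delta(p)\le C(1+t)$. This proves \eqref{eq:defect}.

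Thus \eqref{eq:conj} is equivalent to $t=o(\log\EE[Z^2])$. As $\log\EE[Z^2]=\log L+O(1+t)$, the remaining assertions follow.
\end{proof}

\section{Cutting and gluing the flow}\label{sec:glue}

In this section and the next, times are integers and $p>0$. Set
\[
W_n(i,j)\coloneqq Z_{0,n}(\bx_i,\bx_j),\qquad\mu_n\coloneqq Z_{0,n}(\bx_0,\cdot),\qquad\nu_n\coloneqq Z_{0,n}(\cdot,1),
\]
and $\mu_n^S\coloneqq Z_{0,n}(\bigcup_{i\in S}\bx_i,\cdot)$ for non-empty $S\subset\Z^2$. Our three basic quantities are
\[
a_n(p)\coloneqq\EE[|\mu_n|^p],\qquad b_n(p)\coloneqq\sum_{j}\EE[W_n(0,j)^p],\qquad w_n(p)\coloneqq\EE[W_n(0,0)^p].
\]
We omit the argument when it is $p$.

\subsection{Spatial estimates}

\begin{lemma}\label{lem:shear}
For $n\ge1$ and all $j$, we have $\EE[W_n(0,j)^p]\le C\e^{-p|j|^2/4n}w_n$. For $|j|\le2\sqrt n$, we have $\EE[W_n(0,j)^p]\ge c\,w_n$. Consequently $b_n\asymp nw_n$, and
\[
c\,n^pw_n\le a_n\le b_n\quad\text{if }p\le1,\qquad b_n\le a_n\le Cn^pw_n\quad\text{if }p\ge1.
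\]
\end{lemma}

\begin{proof}
On $\bx_0\times\bx_j$, the function $g_n(y-x)$ is at most $Cn^{-1}\e^{-|j|^2/4n}$, and it is at least $c/n$ if $|j|\le2\sqrt n$. The first two bounds follow by shear invariance, and they imply $b_n\asymp nw_n$. For $p\le1$, use concavity on the sum over $|j|\le2\sqrt n$ and the subadditivity of $x^p$. For $p\ge1$, use superadditivity and Minkowski's inequality.
\end{proof}

\begin{lemma}[Locality]\label{lem:local}
Let $n\ge1$, and let $I\subset\Z^2$ be finite with mutual distances at least $D\ge3$. On an extension of the probability space there are variables $0\le\zeta(i,j)\le W_n(i,j)$ such that the sequences $(\zeta(i,j))_{j\in\Z^2}$, $i\in I$, are independent and
\[
\EE\sum_j\bigl(W_n(i,j)-\zeta(i,j)\bigr)\le C\e^{-cD^2/n}\qquad\text{for all }i\in I.
\]
\end{lemma}

\begin{proof}
In the Feynman--Kac formula for \eqref{eq:SHE} started from $\bx_i$, keep only the paths that stay within distance $D/3$ of $i$. For small $\varepsilon$, the resulting sequences are independent. The mean of the discarded mass is a Brownian exit probability, at most $C\e^{-cD^2/n}$. The full and restricted arrays are jointly tight for the product topology. Take a subsequential limit in law and apply Fatou's lemma.
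\end{proof}

\begin{lemma}[Averaging]\label{lem:avg}
Fix $n\ge1$, $\alpha>0$ and $q\ge1$, and let $Y_i\coloneqq\sum_jW_n(i,j)^\alpha$. There is a constant $C_n$ such that, for every summable non-negative sequence $(x_i)$,
\[
\Bigl\|\sum_ix_iY_i\Bigr\|_q\le2\,b_n(\alpha)\sum_ix_i+C_n\max_ix_i.
\]
\end{lemma}

\begin{proof}
The field $(Y_i)$ is stationary with mean $b_n(\alpha)>0$. By Lemma~\ref{lem:shear}, the series defining $Y_i$ converges in every $L^k$. By Lemma~\ref{lem:local}, as $|i|\to\infty$ the sequences $(W_n(0,j))_j$ and $(W_n(i,i+j))_j$ converge jointly in law to independent copies. Truncating the series, we deduce that $\Cov[Y_0,Y_i]\to0$.

Normalize $\sum x_i=1$. For every $D\ge1$,
\[
\Var\Bigl[\sum_ix_iY_i\Bigr]\le\sup_{|i|>D}|\Cov[Y_0,Y_i]|+CD^2\,\Var[Y_0]\max_ix_i.
\]
So the variance tends to $0$ with $\max x_i$, while all moments stay bounded. Hence there is $\varepsilon_n>0$ such that the $L^q$ norm is at most $2b_n(\alpha)$ when $\max x_i\le\varepsilon_n$. Otherwise, it is at most $\|Y_0\|_q\le\varepsilon_n^{-1}\|Y_0\|_q\max x_i$.
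\end{proof}

\subsection{One unit of time}

The evolution of a measure under the SHF depends on how concentrated it is inside each box. We measure this with an energy. Let $\chi(z)\coloneqq1+|z|^{-1}$ and, for $\eta\in(0,\frac12]$,
\[
m_i(\mu)\coloneqq\mu(\bx_i),\quad H_i(\mu)\coloneqq\Bigl(\iint_{\bx_i\times\bx_i}\chi(x-y)\,\mu(\dd x)\mu(\dd y)\Bigr)^{1/2},\quad\Theta_i(\mu)\coloneqq m_i(\mu)^{1-\eta}H_i(\mu)^\eta.
\]
Then $m_i\le\Theta_i\le H_i$, and $H_i$ is subadditive because $\chi$ is positive definite. For $K\ge1$, put $m_i^K\coloneqq m_i\mathbf 1_{\{H_i\le Km_i\}}$, so that
\begin{equation}\label{eq:trunc}
m_i\le m_i^K+H_i/K.
\end{equation}
Finally, $\hat\mu_{[i]}$ denotes the restriction of $\mu$ to $\bx_i$, convolved with $g_\delta$ for some $\delta\in(0,1]$. All bounds are uniform in these mollification parameters.

\begin{lemma}\label{lem:one}
Let $h\ge2$ be even. For deterministic measures $\mu,\nu$ and $r\le1$,
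\begin{align}
\|Z_{0,1}(\hat\mu_{[i]},\hat\nu_{[j]})\|_h&\le C\e^{-2|i-j|}\,\Theta_i(\mu)\,\Theta_j(\nu),\label{eq:one-a}\\
\|H_j(Z_{0,1}(\hat\mu_{[i]},\cdot))\|_h&\le C\e^{-2|i-j|}\,\Theta_i(\mu),\label{eq:one-b}\\
\|Z_{0,1}(\cU_r,\hat\nu_{[j]})\|_h&\le C\e^{-2|j|}\,\ell(r^2)^{\frac{h-1}2}\,\Theta_j(\nu).\label{eq:one-c}
\end{align}
\end{lemma}

\begin{proof}
Let $I_i(f)\coloneqq\int\Lambda_1(x)^\gamma\prod_a\e^{2|x_a-i|}f(x_a)\dd x$. By \eqref{eq:kernel} and the triangle inequality,
\[
\EE[Z_{0,1}(f,\psi)^h]\le C\e^{-2h|i-j|}I_i(f)\,I_j(\psi).
\]
We have $\Lambda_1(x)^\gamma\le C\sum_{a<a'}\chi(x_a-x_{a'})^\eta$, and $g_{2\delta}*\chi\le C\chi$ pointwise. We integrate out the mollification, separating the exponential factors by H\"older's inequality, and then apply Jensen's inequality:
\[
I_i(\hat\mu_{[i]})\le C\,m_i^{h-2}\iint_{\bx_i\times\bx_i}\chi(x-y)^\eta\,\mu(\dd x)\mu(\dd y)\le C\,m_i^h(H_i/m_i)^{2\eta}\le C\,\Theta_i(\mu)^h.
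\]
Also $I_0(\cU_r)\le C\ell(r^2)^\gamma$ by \eqref{eq:Lambda}. This proves \eqref{eq:one-a} and \eqref{eq:one-c}. For \eqref{eq:one-b}, the factor $I_j(\psi)$ is replaced by a multiple of $\int_{\bx_j^h}\Lambda_1(y)^\gamma\prod_{a=1}^{h/2}\chi(y_{2a-1}-y_{2a})\dd y$, which is a finite constant.
\end{proof}

\subsection{Regularity}

The next lemma says that energies can be replaced by masses inside a $p$-th moment, uniformly in time.

\begin{lemma}\label{lem:reg}
Let $(\omega_i)_{i\in\Z^2}$ be positive weights with $\omega_i\le\e^{|i-j|}\omega_j$ for all $i,j$, and $\sum_{i\in S}\omega_i<\infty$. Then, with $C$ depending only on $p$,
\[
\EE\Bigl[\Bigl(\sum_i\omega_iH_i(\mu_n^S)\Bigr)^p\Bigr]\le C\,\EE\Bigl[\Bigl(\sum_i\omega_im_i(\mu_n^S)\Bigr)^p\Bigr]\qquad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Call the two sums $\mathsf H_n$ and $\mathsf m_n$, and write $\EE_n\coloneqq\EE[\,\cdot\mid\cF_{0,n}]$. Take $\eta=(p\wedge1)/6$ and an even $h\ge p$. By \ref{P:CK}, along a sequence $\delta\downarrow0$ the measures $Z_{n,n+1}(g_\delta*\mu_n^S,\cdot)$ converge vaguely to $\mu_{n+1}^S$ almost surely. The limit does not charge the boundaries of the boxes, so $H_j$ is lower semicontinuous along this sequence. Fatou's lemma, Minkowski's inequality and \eqref{eq:one-b} give
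\begin{equation}\label{eq:reg-up}
\EE_n[\mathsf H_{n+1}^h]^{1/h}\le C\sum_{i,j}\omega_j\e^{-2|i-j|}\Theta_i(\mu_n^S)\le C\sum_i\omega_i\Theta_i(\mu_n^S)\le C\,\mathsf m_n^{1-\eta}\mathsf H_n^\eta,
\end{equation}
where the last step is H\"older's inequality. On the other hand $\EE_n[\mathsf m_{n+1}]\ge c\,\mathsf m_n$. We claim that, on $\{\mathsf m_n>0\}$,
\begin{equation}\label{eq:reg-low}
\EE_n[\mathsf m_{n+1}^p]\ge c\,\mathsf m_n^p(\mathsf m_n/\mathsf H_n)^{2\eta}.
\end{equation}
For $p\ge1$ this follows from Jensen's inequality. For $p<1$ it follows from \eqref{eq:reg-up}, the bound $\mathsf m_{n+1}\le\mathsf H_{n+1}$, and H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\EE[Y^p]\ge\EE[Y]^{2-p}\,\|Y\|_2^{-2(1-p)}\qquad(Y\ge0,\ 0<p<1).
\end{equation}

Let $\rho_n\coloneqq\EE[\mathsf H_n^p]/\EE[\mathsf m_n^p]$, which is finite by induction from \eqref{eq:reg-up}. It is the mean of $(\mathsf H_n/\mathsf m_n)^p$ under the probability measure proportional to $\mathsf m_n^p\dd\PP$. Jensen's inequality under that measure, with \eqref{eq:reg-up} and \eqref{eq:reg-low}, yields
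\[
\EE[\mathsf H_{n+1}^p]\le C\rho_n^\eta\,\EE[\mathsf m_n^p],\qquad\EE[\mathsf m_{n+1}^p]\ge c\,\rho_n^{-2\eta/p}\,\EE[\mathsf m_n^p].
\]
Since $\rho_n\ge1$ and $\eta+2\eta/p\le\frac12$, we get $\rho_{n+1}\le C\sqrt{\rho_n}$. As $\rho_0$ depends only on $p$, the sequence is bounded.
\end{proof}

By time reversal, the lemma also applies to $\nu_n$, which has the law of $\mu_n^{\Z^2}$. The weights $\e^{-|\cdot-i|}$ give $\EE[H_i^p]\le C\sum_j\e^{-(p\wedge1)|i-j|}\EE[m_j^p]$ for both $\mu_n$ and $\nu_n$. Using also constant weights and Lemma~\ref{lem:shear}, we obtain
\begin{equation}\label{eq:reg}
\begin{aligned}
\EE\Bigl[\Bigl(\sum_iH_i(\mu_n)\Bigr)^p\Bigr]&\le Ca_n,&\qquad\EE[H_i(\nu_n)^p]&\le Ca_n,\\
\sum_i\EE[H_i(\mu_n)^p]&\le Cb_n,&\EE[H_i(\mu_n)^p]&\le Cw_n.
\end{aligned}
\end{equation}

\subsection{Gluing}

Put $\bar m_i(\mu)\coloneqq\sum_k\e^{-|i-k|}m_k(\mu)$, and note that $\sum_i\bar m_i^\alpha\le C\sum_im_i^\alpha$ for $\alpha\in(0,1]$.

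\begin{lemma}\label{lem:glue}
Let $f,\psi$ be bounded, with $f$ compactly supported. For $s,n\ge0$, set
\begin{gather*}
X\coloneqq Z_{0,s+1+n}(f,\psi),\qquad\mu\coloneqq Z_{0,s}(f,\cdot),\qquad\nu\coloneqq Z_{s+1,s+1+n}(\cdot,\psi),
\end{gather*}
and $\cG\coloneqq\cF_{0,s}\vee\cF_{s+1,s+1+n}$. Then, for $K\ge1$,
\begin{gather}
c\sum_im_i(\mu)m_i(\nu)\le\EE[X\mid\cG]\le C\sum_i\bar m_i(\mu)m_i(\nu),\label{eq:glue-mean}\\
\EE[X^p\mid\cG]\ge c\,K^{-4\eta}\Bigl(\sum_im_i^K(\mu)\,m_i^K(\nu)\Bigr)^p\qquad\text{if }p<1,\label{eq:glue-low}\\
\EE[X^p\mid\cG]\le C\Bigl(\sum_{i,j}\e^{-|i-j|}H_i(\mu)H_j(\nu)\Bigr)^p\qquad\text{if }p>1.\label{eq:glue-up}
\end{gather}
The constants depend only on $p$ and $\eta$.
\end{lemma}

\begin{proof}
By \ref{P:CK}, $\EE[X\mid\cG]=\iint g_1(y-x)\mu(\dd x)\nu(\dd y)$, which gives \eqref{eq:glue-mean}. Applying \ref{P:CK} at times $s$ and $s+1$, we see that $X$ is the limit of $\sum_{i,j}Z_{s,s+1}(\hat\mu_{[i]},\hat\nu_{[j]})$, almost surely and in $L^1$, along a suitable sequence of pairs of mollification parameters. The flow $Z_{s,s+1}$ is independent of $\cG$. So \eqref{eq:glue-up} follows from \eqref{eq:one-a}, Minkowski's inequality and Fatou's lemma.

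For \eqref{eq:glue-low}, let $\sigma$ be the sum on its right side. Let $Y$ be the sum of the terms with $i=j$ for which $m_i^K(\mu)m_i^K(\nu)>0$. Given $\cG$, the mean of $Y$ is at least $c\sigma$, and by \eqref{eq:one-a} its $L^2$ norm is at most $CK^{2\eta}\sigma$. Apply \eqref{eq:holder} and pass to the limit in $L^1$.
\end{proof}

We will combine \eqref{eq:glue-low} with the following consequence of concavity. If $p<1$, the $x_i\ge0$ are deterministic and summable and not all zero, and the $Y_i\ge0$ are random, then
\begin{equation}\label{eq:concave}
\EE\Bigl[\Bigl(\sum_ix_iY_i\Bigr)^p\Bigr]\ge\Bigl(\sum_ix_i\Bigr)^{p-1}\sum_ix_i\,\EE[Y_i^p].
\end{equation}

\section{Large times: proof of Proposition~\ref{prop:large}}\label{sec:large}

The case $p=1$ is immediate, with $\lambda(1)=0$.

\subsection{The Lyapunov exponent}

\begin{lemma}\label{lem:exp}
The sequences $\frac1n\log a_n$ and $\frac1n\log b_n$ have a common finite limit $\lambda(p)$, and
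\begin{align*}
a_n\le C\e^{\lambda(p)n},\quad b_n\ge c\,\e^{\lambda(p)n}&\qquad\text{if }p<1,\\
a_n\ge c\,\e^{\lambda(p)n},\quad b_n\le C\e^{\lambda(p)n}&\qquad\text{if }p>1.
\end{align*}
The function $\Psi(p)=\lambda(p)/p$ is continuous and non-decreasing. It is negative on $(0,1)$ and positive on $(1,\infty)$.
\end{lemma}

\begin{proof}
Let $p<1$. Apply \eqref{eq:glue-mean} with $f=\bx_0$ and $\psi=\bx_j$. Conditional Jensen, subadditivity and a sum over $j$ give $b_{s+1+n}\le Cb_sb_n$. Next, by \eqref{eq:trunc} and \eqref{eq:reg} we can fix $K$ so large that, for all $s$ and $n$,
\begin{equation}\label{eq:fixK}
\EE\Bigl[\Bigl(\sum_im_i^K(\mu_s)\Bigr)^p\Bigr]\ge\frac{a_s}2,\qquad\EE[m_i^K(\nu_n)^p]\ge\frac{a_n}2.
\end{equation}
Then \eqref{eq:glue-low} with $\psi=1$ and \eqref{eq:concave} give $a_{s+1+n}\ge c\,a_sa_n$.

Let $p>1$. Now \eqref{eq:glue-mean}, conditional Jensen and superadditivity give $b_{s+1+n}\ge c\,b_sb_n$. For finite $S$, apply \eqref{eq:glue-up} with $\mu=\mu_s^S$ and $\psi=1$, so that $\nu$ is an independent copy of $\nu_n$. Given $\nu$, Lemma~\ref{lem:reg} with $\omega_i=\sum_j\e^{-|i-j|}H_j(\nu)$ replaces $H_i(\mu)$ by $m_i(\mu)$. Given $\mu$, the same lemma with $\omega_j=\sum_i\e^{-|i-j|}m_i(\mu)$ then replaces $H_j(\nu)$ by $m_j(\nu)$. Minkowski's inequality in the variable $j-i$ and the stationarity of $\nu$ now yield
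\begin{equation}\label{eq:cut}
\EE\bigl[|\mu^S_{s+1+n}|^p\bigr]\le C\,\EE\Bigl[\Bigl(\sum_im_i(\mu_s^S)\,m_i(\nu)\Bigr)^p\Bigr].
\end{equation}
For $S=\{0\}$, one more use of Minkowski's inequality gives $a_{s+1+n}\le Ca_sa_n$.

In both cases, Fekete's lemma applies to suitable constant multiples of $a_{n-1}$ and $b_{n-1}$. One is submultiplicative and the other supermultiplicative, and by Lemma~\ref{lem:shear} they differ by at most a polynomial factor. This gives the common finite limit and the four bounds.

Finally, $\Psi$ is non-decreasing by Jensen's inequality and convex by \ref{P:cvx}, hence continuous. We have $\Psi(\frac12)<0=\Psi(1)$ by \ref{P:decay}, and the signs follow.
\end{proof}

\subsection{Intermittency at all small orders}

\begin{proposition}\label{prop:gap}
The function $\Psi$ is strictly increasing on $(0,1)$. In particular, $2\lambda(p/2)<\lambda(p)$ for $p\in(0,1)$.
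\end{proposition}

Here is the idea. If $\Psi$ were flat up to a point $p_0$, there would be very rare local events whose gain almost compensates their cost in a moment of order close to $p_0$. In a system of length $N$, such an event can be inserted at about $N$ different times. This makes $b_N$ larger than Lemma~\ref{lem:shear} allows.

\begin{proof}
Suppose that $\Psi$ equals a constant $\phi$ on a non-trivial subinterval of $(0,1)$. Then $\phi<0$, and $p_0\coloneqq\max\{p:\Psi(p)=\phi\}<1$. Choose $p<p_0<q<1$ so close to $p_0$ that $\Psi(p)=\phi$ and
\begin{equation}\label{eq:eps}
\frac{4(q-p)}{p_0}<\varepsilon\coloneqq\frac p4.
\end{equation}
In this proof only, we multiply $Z_{s,t}$ by $\e^{-\phi(t-s)}$ and keep the same notation. Lemma~\ref{lem:shear} and \eqref{eq:reg} are unaffected, and only the constants change in Lemma~\ref{lem:glue}. By Lemmas~\ref{lem:shear} and~\ref{lem:exp}, for all $k\ge1$,
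\begin{equation}\label{eq:normalized}
a_k(p)\le C,\quad a_k(p_0)\le C,\quad b_k(p)\ge c,\quad w_k(p)\ge c/k,\quad w_k(p_0)\le Ck^{-p_0}.
\end{equation}
Since $\Psi(q)>\phi$, there is $\delta>0$ such that $a_n(q)\ge\e^{2\delta n}$ for large $n$. We will reach a contradiction as $n\to\infty$.

\smallskip\noindent\emph{Step 1: a high level.}
Let $V\coloneqq|\mu_n|$, so that $\EE[V]=\e^{|\phi|n}$, and let $u_1\coloneqq\e^{|\phi|n/(1-q)}$. For large $n$ there is $u\ge\e^{\delta n}$ such that
\begin{equation}\label{eq:level}
\PP(V>2u)\ge u^{-q}.
\end{equation}
Otherwise, using Markov's inequality above $u_1$, we would have
\[
2^{-q}a_n(q)=\int_0^\infty qu^{q-1}\PP(V>2u)\dd u\le\e^{\delta n}+\log u_1+\int_{u_1}^\infty u^{q-2}\e^{|\phi|n}\dd u\le\e^{\delta n}+Cn,
\]
which is false. Fix such a $u$. Markov's inequality and \eqref{eq:level} give $u\le u_1$. Set $N\coloneqq\lfloor u^{p_0/4}\rfloor$, so that $\log N\asymp n$.

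\smallskip\noindent\emph{Step 2: rare favorable events.}
Let $I\coloneqq n^2\Z^2\cap B(0,\sqrt N)$, so that $|I|\asymp N/n^4$. For $s\ge0$, put $s'\coloneqq s+1+n$ and
\[
E_s\coloneqq\bigl\{Z_{s+1,s'}(\bx_i,1)\ge u\text{ for some }i\in I\bigr\}.
\]
We claim that, for large $n$,
\begin{equation}\label{eq:Es}
\PP(E_s)\le1/N,\qquad u^p\,\PP(E_s)\ge N^{1-\varepsilon}.
\end{equation}
The first bound holds because $\PP(E_s)\le|I|\,a_n(p_0)\,u^{-p_0}\le CN^{-3}$. For the second, apply Lemma~\ref{lem:local} with $D=n^2$. The variables in the definition of $E_s$ dominate independent ones, with $L^1$ errors at most $C\e^{|\phi|n-cn^3}=o(u^{-q})$. By \eqref{eq:level}, each of these independent variables exceeds $u$ with probability at least $u^{-q}/2$. Since $|I|u^{-q}\le1$, we get $\PP(E_s)\ge|I|u^{-q}/4$. Therefore $u^p\,\PP(E_s)\ge cNn^{-4}u^{-(q-p)}$, and we conclude by \eqref{eq:eps}.

\smallskip\noindent\emph{Step 3: the contribution of one event.}
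Let $\Sigma\coloneqq\sum_jW_N(0,j)^p$. We claim that
\begin{equation}\label{eq:insert}
\EE[\Sigma\,\mathbf 1_{E_s}]\ge cN^{-2\varepsilon}\qquad\text{for }N/4\le s\le N/2.
\end{equation}
Take $K\coloneqq N^{2/p}$ and $\eta\coloneqq p\varepsilon/16$, so that $K^{-p}=N^{-2}$ and $K^{-4\eta}=N^{-\varepsilon/2}$. Let $\nu\coloneqq Z_{s+1,s'}(\cdot,1)$. On $E_s$, let $\iota$ be the first $i\in I$, in some fixed order, with $m_i(\nu)\ge u$. All points of $I$ satisfy $|i|\le2\sqrt s$. So \eqref{eq:trunc}, \eqref{eq:reg}, Lemma~\ref{lem:shear}, \eqref{eq:normalized} and \eqref{eq:Es} give
\begin{align*}
\min_{i\in I}\EE[m_i^K(\mu_s)^p]&\ge(c-CN^{-2})\,w_s\ge c/N,\\
\EE[m_\iota^K(\nu)^p\,\mathbf 1_{E_s}]&\ge u^p\,\PP(E_s)-CN^{-2}|I|\ge cN^{1-\varepsilon}.
\end{align*}
The event $E_s$ and the index $\iota$ are functions of $\nu$, which is independent of $\mu_s$. Keeping only the term $i=\iota$ in \eqref{eq:glue-low}, we obtain $\EE[|\mu_{s'}|^p\mathbf 1_{E_s}]\ge cN^{-3\varepsilon/2}$. By \eqref{eq:trunc} and \eqref{eq:reg}, truncation costs at most $CN^{-2}a_{s'}\le CN^{-2}$, so
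\begin{equation}\label{eq:first-glue}
\EE\Bigl[\Bigl(\sum_im_i^K(\mu_{s'})\Bigr)^p\mathbf 1_{E_s}\Bigr]\ge cN^{-3\varepsilon/2}.
\end{equation}

We now glue a second time, across $[s',s'+1]$. Let $\nu^{(j)}\coloneqq Z_{s'+1,N}(\cdot,\bx_j)$ and $k\coloneqq N-s'-1$. By time reversal and translation invariance, for every $i$,
\[
\sum_j\EE[m_i^K(\nu^{(j)})^p]=\sum_j\EE[m_j^K(\mu_k)^p]\ge(1-CN^{-2})\,b_k\ge c.
\]
Apply \eqref{eq:glue-low} to each $W_N(0,j)$, then \eqref{eq:concave} given $\cF_{0,s'}$, and sum over $j$. This gives
\[
\EE[\Sigma\mid\cF_{0,s'}]\ge cN^{-\varepsilon/2}\Bigl(\sum_im_i^K(\mu_{s'})\Bigr)^p.
\]
Since $E_s\in\cF_{0,s'}$, \eqref{eq:insert} follows from \eqref{eq:first-glue}.

\smallskip\noindent\emph{Step 4: summing over times.}
Let $\mathcal N$ be the number of multiples $s$ of $n$ in $[N/4,N/2]$ for which $E_s$ occurs. These events are independent, so by \eqref{eq:Es} the variable $\mathcal N$ is binomial with mean at most $1$. Each of its moments is thus bounded uniformly in $n$. By \eqref{eq:insert}, H\"older's and Minkowski's inequalities, Lemma~\ref{lem:shear} and \eqref{eq:normalized},
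\[
\frac cn\,N^{1-2\varepsilon}\le\EE[\Sigma\,\mathcal N]\le C\|\Sigma\|_{p_0/p}\le C\sum_j\EE[W_N(0,j)^{p_0}]^{p/p_0}\le CN\,w_N(p_0)^{p/p_0}\le CN^{1-p}.
\]
As $2\varepsilon=p/2$ and $n\asymp\log N$, this is impossible for large $n$.
\end{proof}

\subsection{Removing the polynomial factor}

Write $\lambda=\lambda(p)$. For finite $S\subset\Z^2$, set
\[
A_s\coloneqq\EE[|\mu_s^S|^p],\qquad B_s\coloneqq\sum_j\EE[m_j(\mu_s^S)^p].
\]
We will show that, for large $N$,
\begin{equation}\label{eq:goal}
a_N\asymp b_N\asymp\e^{\lambda N},\qquad\text{and}\qquad A_N\asymp|S|\,\e^{\lambda N}\quad\text{for }S=S_N\coloneqq\{i:|i|_\infty\le2N\}.
\end{equation}

\subsubsection*{The case $p<1$}
Subadditivity and Lemma~\ref{lem:exp} give $A_s\le|S|a_s\le C|S|\e^{\lambda s}$. Introduce
\[
\Gamma_s\coloneqq\EE\Bigl[\Bigl(\sum_jm_j(\mu_s^S)^{p/2}\Bigr)^2\Bigr].
\]
Since $\sum_jm_j^p\le(\sum_jm_j)^{p/2}\sum_jm_j^{p/2}$, the Cauchy--Schwarz inequality gives
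\begin{equation}\label{eq:BAG}
B_s^2\le A_s\Gamma_s.
\end{equation}

The function $(x,y)\mapsto(xy)^{p/2}$ is concave on $\R_+^2$. We may therefore expand the square in $\Gamma_{s+1+n}$ and apply conditional Jensen with \eqref{eq:glue-mean} to each term. After using subadditivity, this yields
\[
\Gamma_{s+1+n}\le C\,\EE\Bigl[\Bigl(\sum_i\bar m_i(\mu_s^S)^{p/2}\,Y_i\Bigr)^2\Bigr],
\]
where $(Y_i)$ is an independent copy of $(\sum_jW_n(i,j)^{p/2})_i$. By Lemma~\ref{lem:avg} and the bound $\bar m_i(\mu)\le|\mu|$,
\begin{equation}\label{eq:contract}
\Gamma_{s+1+n}\le C_0\,b_n(p/2)^2\,\Gamma_s+C_nA_s,
\end{equation}
where $C_0$ does not depend on $n$, and neither constant depends on $s$ or $S$. By Proposition~\ref{prop:gap}, we can fix $n$ such that $C_0\,b_n(p/2)^2\le\frac12\e^{\lambda(n+1)}$. For $s\le n$, subadditivity and Minkowski's inequality give $\Gamma_s\le C|S|^2$. Iterating \eqref{eq:contract}, we find
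\[
\e^{-\lambda N}\Gamma_N\le C|S|^2\,2^{-N/(n+1)}+C|S|.
\]
For $S=\{0\}$ and for $S=S_N$, the right side is at most $C|S|$. In both cases \eqref{eq:BAG} becomes
\begin{equation}\label{eq:BA}
B_N^2\le C|S|\,\e^{\lambda N}A_N.
\end{equation}

For $S=\{0\}$, this and Lemma~\ref{lem:exp} give $c\,\e^{2\lambda N}\le b_N^2\le C\e^{\lambda N}a_N\le C\e^{2\lambda N}$, which is the first part of \eqref{eq:goal}. For $S=S_N$ and $|j|_\infty\le N$, subadditivity, time reversal and Lemma~\ref{lem:shear} give, for large $N$,
\[
\EE[m_j(\mu_N^S)^p]\ge\EE[Z_{0,N}(1,\bx_j)^p]-\sum_{i\notin S}\EE[W_N(i,j)^p]\ge a_N\Bigl(1-C\sum_{|i|>N}\e^{-p|i|^2/4N}\Bigr)\ge\frac{a_N}2.
\]
Hence $B_N\ge c|S|\e^{\lambda N}$, and \eqref{eq:BA} gives $A_N\ge c|S|\e^{\lambda N}$. This proves \eqref{eq:goal}.

\subsubsection*{The case $p>1$}
Superadditivity and Lemma~\ref{lem:exp} give $A_s\ge|S|a_s\ge c|S|\e^{\lambda s}$. Apply Lemma~\ref{lem:avg}, with $\alpha=1$ and $q=p$, to the right side of \eqref{eq:cut}. Since $b_n(1)=1$,
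\begin{equation}\label{eq:contract2}
A_{s+1+n}\le C_0A_s+C_nB_s,
\end{equation}
with $C_0$ independent of $n$. As $\lambda>0$, we can fix $n$ such that $C_0\le\frac12\e^{\lambda(n+1)}$. For $s\le n$ we have $A_s\le C|S|^p$, so iteration gives
\begin{equation}\label{eq:iter2}
\e^{-\lambda N}A_N\le C|S|^p\,2^{-N/(n+1)}+C\max_{s\le N}\e^{-\lambda s}B_s.
\end{equation}

For $S=\{0\}$ we have $B_s=b_s\le C\e^{\lambda s}$, and hence $a_N\asymp\e^{\lambda N}$. Knowing this, we can choose $n'$ such that $a_{s+1+n'}\ge(C_0+1)a_s$ for all $s$. Then \eqref{eq:contract2} with $n'$ gives $b_s\ge c\,a_s$, which completes the first part of \eqref{eq:goal}.

Let $S=S_N$ and $s\le N$. For $|j|_\infty\le4N$, we use $\EE[m_j(\mu_s^S)^p]\le\EE[Z_{0,s}(1,\bx_j)^p]=a_s$. For the other $j$, Minkowski's inequality and Lemma~\ref{lem:shear} give the bound $C|S|^p\e^{-p|j|_\infty^2/16N}a_s$, and these terms sum to at most $Ca_s$. Thus $B_s\le C|S|\e^{\lambda s}$, and \eqref{eq:iter2} proves \eqref{eq:goal}.

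\subsubsection*{Conclusion of the proof}
Proposition~\ref{prop:large} is trivial for bounded times, so let $N$ be large. Its second estimate follows from \eqref{eq:goal}, since $w_N\asymp b_N/N$. For the first, let $1\le r\le3\sqrt N$ and $\mathsf M\coloneqq\EE[Z_N(B(0,r))^p]$, and let $A_N$ correspond to $S=S_N$.

The ball $B(0,r)$ is covered by $Cr^2$ unit boxes, and the square $\bigcup_{i\in S}\bx_i$ is covered by $C|S|/r^2$ translates of the ball. For $p<1$, subadditivity gives $\mathsf M\le Cr^2a_N$ and $A_N\le C|S|r^{-2}\mathsf M$. Similarly, the ball contains $cr^2$ unit boxes, and the square contains $c|S|/r^2$ disjoint translates of the ball. For $p>1$, superadditivity gives the reverse inequalities. In both cases $\mathsf M\asymp r^2\e^{\lambda N}$ by \eqref{eq:goal}. Dividing by $(\pi r^2)^p$ finishes the proof. \qed

\section{Small scales: proof of Propositions~\ref{prop:small} and~\ref{prop:match}}\label{sec:small}

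\subsection{Proof of Proposition~\ref{prop:small}}

Let $Z=Z_t(\cU_r)$ and $F(q)\coloneqq\log\|Z\|_q-\frac{q-1}2\log L$. This function is convex and $F(1)=0$. Since $\cU_r\le Cg_{r^2/4}$, \eqref{eq:intupper} gives $F(h)\le C$ for every integer $h\ge2$. We show below that
\begin{equation}\label{eq:neg}
\EE[Z^p]\ge c\,L^{p(p-1)/2}\qquad\text{for every }p<0,
\end{equation}
that is, $F(p)\le C$. By convexity, $F(q)$ is then bounded above for each real $q$. It is bounded below too, because $F(q)\ge-F(2-q)$. This proves the proposition, so we fix $p<0$ and turn to \eqref{eq:neg}.

\subsubsection*{Choosing the scales}
For $k\ge k_0$, where $k_0$ is a large constant, set
\[
t_k\coloneqq\e^{-k^2},\qquad s_k\coloneqq k^4t_{k+1},\qquad J_k\coloneqq[t_{k+1}+s_k,\,t_k].
\]
Then $2s_k\le t_k/2\le|J_k|\le t_k$. Let $k_-$ be the smallest $k\ge k_0$ with $t_k\le t$. If $r^2>t_{k_-+1}$, then $L\le C$ and \eqref{eq:neg} follows from $\EE[Z^p]\ge1$. Otherwise, let $k_+>k_-$ be the largest $k$ with $t_k\ge r^2$, so that $L\asymp(k_+/k_-)^2$. Define measures by
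\[
\xi_{k_+}\coloneqq(g_{t_{k_+}}*\cU_r)(x)\dd x,\qquad\xi_k\coloneqq Z_{J_k}(g_{s_k}*\xi_{k+1},\cdot)\quad\text{for }k_-\le k<k_+,
\]
where $Z_{J_k}$ is the flow across $J_k$. By \ref{P:CK}, $|\xi_{k_-}|$ is the conditional expectation of $Z$ given the flow in these intervals. Hence $\EE[Z^p]\ge\EE[|\xi_{k_-}|^p]$.

\subsubsection*{One block}
Fix $k$ and let $M_x\coloneqq Z_{J_k}(g_{s_k}(\cdot-x),1)$. For a probability measure $\pi$ on $\R^2$, put $M(\pi)\coloneqq\int M_x\,\pi(\dd x)$ and $\langle\pi\rangle\coloneqq\int|x|\,\pi(\dd x)$. We have
\[
v_k\coloneqq\frac{\ell(s_k)}{\ell(|J_k|)}-1=\frac2k+O\Bigl(\frac{\log k}{k^2}\Bigr),
\]
and \eqref{eq:sharpint} gives $\EE[M_0^h]=1+\binom h2v_k+O(k^{-2})$ for $h=2,3,4$. Therefore $\Var[M_0]=v_k+O(k^{-2})$ and
\[
\EE[(M_0-1)^4]=(6-4\cdot3+6\cdot1)\,v_k+O(k^{-2})=O(k^{-2}).
\]
By Minkowski's inequality, $\|M(\pi)-1\|_4\le Ck^{-1/2}$ for every $\pi$. By Jensen's inequality and \ref{P:cvx}, for each $q<0$ we have $\EE[M(\pi)^q]\le\EE[M_0^q]\le\EE[M_0^2]^{q(q-1)/2}\le C$.

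For $|x|\le\sqrt s$ we have $|g_s(\cdot-x)-g_s|\le C|x|s^{-1/2}g_{2s}$. With \eqref{eq:intupper}, this gives $\|M_x-M_0\|_2\le C|x|/\sqrt{s_k}$ for $|x|\le\sqrt{s_k}$, and the same bound is trivial for larger $|x|$. Thus $\Var[M(\pi)]\ge\Var[M_0]-C\langle\pi\rangle/\sqrt{s_k}$. The function $x^p$ has a positive fourth derivative, so it lies above its cubic Taylor polynomial at $1$. We conclude that
\begin{equation}\label{eq:block}
\EE[M(\pi)^p]\ge1+\frac{p(p-1)}k-Ck^{-3/2}-C\frac{\langle\pi\rangle}{\sqrt{s_k}}.
\end{equation}
Moreover, the Cauchy--Schwarz and Minkowski inequalities and \eqref{eq:intupper} give
\begin{equation}\label{eq:spread}
\EE\bigl[M(\pi)^{p-1}Z_{J_k}(g_{s_k}*\pi,|\cdot|)\bigr]\le C\bigl(\langle\pi\rangle+\sqrt{t_k}\bigr).
\end{equation}

\subsubsection*{Iteration}
Let $\pi_k\coloneqq\xi_k/|\xi_k|$ and $\sigma_k\coloneqq\EE[|\xi_k|^p\langle\pi_k\rangle]/\EE[|\xi_k|^p]$. We have $|\xi_k|=|\xi_{k+1}|\,M(\pi_{k+1})$, and $Z_{J_k}$ is independent of $\xi_{k+1}$. Since $\EE[|\xi_k|^p]\ge\EE[|\xi_{k+1}|^p]$, \eqref{eq:spread} gives
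\[
\sigma_k\le C_1\bigl(\sigma_{k+1}+\sqrt{t_k}\bigr).
\]
Also $\sigma_{k_+}\le C_1\sqrt{t_{k_+}}$, and $C_1$ does not change when $k_0$ is increased. Choose $k_0$ so that $2C_1\sqrt{t_{k+1}}\le\sqrt{t_k}$ for $k\ge k_0$. Then $\sigma_k\le2C_1\sqrt{t_k}$ by induction, and so $\sigma_{k+1}/\sqrt{s_k}\le Ck^{-2}$. Now \eqref{eq:block} yields
\[
\EE[|\xi_k|^p]\ge\Bigl(1+\frac{p(p-1)}k-Ck^{-3/2}\Bigr)\EE[|\xi_{k+1}|^p].
\]
For large $k_0$ these factors are positive, and their product over $k_-\le k<k_+$ is at least $c(k_+/k_-)^{p(p-1)}$. This proves \eqref{eq:neg}. \qed

\subsection{Proof of Proposition~\ref{prop:match}}

The case of time $1$ is covered by Proposition~\ref{prop:small}. Recall from \eqref{eq:goal} that $a_n\asymp\e^{\lambda(p)n}$. Write $\ell=\ell(r^2)$ and $\mu\coloneqq Z_{0,1}(\cU_r,\cdot)$. As in Lemma~\ref{lem:shear}, shear invariance gives $\|m_j(\mu)\|_p\le C\e^{-|j|^2/4}\|m_0(\mu)\|_p$. Hence
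\[
\EE[m_0(\mu)^p]\asymp\sum_j\EE[m_j(\mu)^p]\asymp\EE[|\mu|^p]\asymp\ell^{p(p-1)/2}.
\]
Apply \eqref{eq:glue-mean} with $f=\cU_r$, $\psi=1$ and $s=1$, together with conditional Jensen. This shows that $\EE[Z_{n+2}(\cU_r)^p]$ is at most $C\ell^{p(p-1)/2}a_n$ if $p<1$, and at least $c\,\ell^{p(p-1)/2}a_n$ if $p>1$.

For the two remaining bounds, let $\nu\coloneqq Z_{1,n+1}(\cdot,1)$ and $X_j\coloneqq Z_{0,1}(\cU_r,\hat\nu_{[j]})$. By \ref{P:CK}, $\sum_jX_j\to Z_{n+1}(\cU_r)$ in $L^1$ as the mollification is removed. Below, norms are conditional on $\nu$, so that \ref{P:cvx} and \eqref{eq:one-c} apply to $X_j$.

If $p>1$, we interpolate by \ref{P:cvx} between $\|X_j\|_1\le C\e^{-2|j|}m_j(\nu)$ and \eqref{eq:one-c} with an even $h\ge p$. This gives $\|X_j\|_p\le C\e^{-2|j|}\ell^{(p-1)/2}H_j(\nu)$. Minkowski's inequality, \eqref{eq:reg} and Fatou's lemma yield $\EE[Z_{n+1}(\cU_r)^p]\le C\ell^{p(p-1)/2}a_n$.

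If $p<1$, fix $K$ as in \eqref{eq:fixK}. On $\{m_0^K(\nu)>0\}$, convexity at the points $p<1<2$ and \eqref{eq:one-c} give
\[
\|X_0\|_p\ge\|X_0\|_1^{2-p}\,\|X_0\|_2^{p-1}\ge c\,\ell^{(p-1)/2}\,m_0^K(\nu).
\]
By \eqref{eq:fixK}, we get $\EE[Z_{n+1}(\cU_r)^p]\ge c\,\ell^{p(p-1)/2}a_n$. \qed

\section{Integer moment estimates}\label{sec:integer}

It remains to prove Proposition~\ref{prop:integer}. This section is independent of Sections~\ref{sec:glue}--\ref{sec:small}. Let $G_t$ be the heat kernel on $\R^{2h}$ and $P_t$ its semigroup, and set $D_t\coloneqq Q_t-P_t$ and $A\coloneqq2\sqrt h$.

\subsection{The collision expansion}

For a pair $\alpha=\{a,a'\}$, let $\Pi_\alpha\coloneqq\{x\in\R^{2h}:x_a=x_{a'}\}$, equipped with Lebesgue measure in its $h-1$ free planar coordinates. Let $P_\alpha(\tau)$ and $P_{\alpha\alpha'}(\tau)$ be the operators with kernel $G_\tau(x-y)$ on $\Pi_\alpha\times\R^{2h}$ and on $\Pi_\alpha\times\Pi_{\alpha'}$, respectively. Let $J_\alpha(\tau)$ have kernel $16\pi^2\tau\,\cV'(\tau)\,G_\tau(x-y)$ on $\Pi_\alpha\times\Pi_\alpha$. It is a convolution of total mass $4\pi\cV'(\tau)$. By \cite{GQT21}, in the form given in \cite[Section~2.1]{Tsa24},
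\begin{equation}\label{eq:diagrams}
D_t=\sum_{m\ge1}\ \sum_{\substack{\alpha_1,\dots,\alpha_m\\ \alpha_k\ne\alpha_{k+1}}}\bigl(P_{\alpha_1}^*\star J_{\alpha_1}\star P_{\alpha_1\alpha_2}\star J_{\alpha_2}\star\dots\star J_{\alpha_m}\star P_{\alpha_m}\bigr)(t),
\end{equation}
where $\star$ is convolution in time. The same references give, for $\tau\le1$ and $\alpha\ne\alpha'$, the following bounds, in which norms are operator norms on $L^2$:
\begin{equation}\label{eq:opbounds}
\|P_\alpha(\tau)\|\le\frac C{\sqrt\tau},\quad\|P_{\alpha\alpha'}(\tau)\|\le\frac C\tau,\quad\Bigl\|\int_0^1P_{\alpha\alpha'}(\tau)\dd\tau\Bigr\|\le C,\quad\cV'(\tau)\le\frac C{\tau\,\ell(\tau)^2}.
\end{equation}
We add weights by a Gaussian comparison, as in \cite{ST24}.

\begin{lemma}\label{lem:D}
There is $t_*\in(0,\frac12]$ such that, for $t\le t_*$ and every $(A/\sqrt t)$-Lipschitz function $\varphi$ on $\R^{2h}$, we have $\|\e^\varphi D_t\e^{-\varphi}\|\le C/\ell(t)$. The terms with $m\ge2$ contribute at most $C/\ell(t)^2$.
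\end{lemma}

\begin{proof}
For $\tau\le t$ we have $\e^{A|z|/\sqrt t}G_\tau(z)\le CG_{2\tau}(z)$. So conjugating a factor of \eqref{eq:diagrams} by $\e^\varphi$ at worst replaces $G_\tau$ by $CG_{2\tau}$. By \eqref{eq:opbounds}, the integrals over $[0,t]$ of the resulting kernels have norms at most $C\sqrt t$ for the two outer factors, $C$ for each $P_{\alpha\alpha'}$, and $C/\ell(t)$ for each $J_\alpha$.

One of the $2m+1$ durations is at least $t/(2m+1)$. For that factor we use $G_{2\tau}\le(2m+1)^hG_{2t}$ and, if needed, $\tau\cV'(\tau)\le C/\ell(t)$. It is then dominated by a kernel independent of $\tau$, whose norm is at most $C(2m+1)^h/t$ times the corresponding bound above. All kernels are non-negative, so the other durations may be integrated freely over $[0,t]$. The terms of order $m$ therefore have total norm at most $(C/\ell(t))^m$, and we choose $t_*$ so that $C/\ell(t_*)\le\frac12$.
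\end{proof}

\subsection{Iteration over dyadic times}

Fix a center $x\in\R^{2h}$. Write $G_t^x\coloneqq G_t(\cdot-x)$ and
\[
\|u\|_{(t)}\coloneqq t^{h/2}\bigl\|\e^{A|\cdot-x|/\sqrt t}\,u\bigr\|_{L^2}.
\]
Then $\|G_t^x\|_{(t)}$ is a constant and $\|u\|_{L^1}\le C\|u\|_{(t)}$. Moreover, if $t'=t$ or $t'\ge2t$,
\begin{equation}\label{eq:heat}
\Bigl\|P_{t'-t}u-\Bigl(\int u\Bigr)G_{t'}^x\Bigr\|_{(t')}\le C\sqrt{t/t'}\,\|u\|_{(t)}.
\end{equation}
The case $t'=t$ is clear. In the other case, we may take $x=0$, $t'=1$ and $t\le\frac12$ by scaling. We have $\|G_{1-t}(\cdot-z)-G_1\|_{(1)}\le C(t+|z|)\e^{A|z|}$. Integrating against $|u(z)|$ and using the Cauchy--Schwarz inequality gives \eqref{eq:heat}.

Given $\tau_0>0$ and $u_0\ge0$ with $\|u_0\|_{(\tau_0)}<\infty$, define, as long as $\tau_k\coloneqq2^k\tau_0\le t_*$,
\[
u_k\coloneqq Q_{\tau_k-\tau_0}u_0,\qquad z_k\coloneqq\int u_k,\qquad e_k\coloneqq\|u_k-z_kG_{\tau_k}^x\|_{(\tau_k)},\qquad\ell_k\coloneqq\ell(\tau_k).
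\]
Since $u_{k+1}=P_{\tau_k}u_k+D_{\tau_k}u_k$, we have $u_k=P_{\tau_k-\tau_0}u_0+\sum_{j<k}P_{\tau_k-\tau_{j+1}}D_{\tau_j}u_j$. Apply \eqref{eq:heat} to $u_0-z_0G^x_{\tau_0}$ and to each $D_{\tau_j}u_j$. With Lemma~\ref{lem:D}, this gives
\[
e_k\le C2^{-k/2}e_0+C\sum_{j<k}2^{-(k-j)/2}\,\frac{z_j+e_j}{\ell_j}.
\]
Both $z_j$ and $1/\ell_j$ are non-decreasing. After decreasing $t_*$, an induction on $k$ yields
\begin{equation}\label{eq:ek}
e_k\le C\bigl(2^{-k/4}e_0+z_k/\ell_k\bigr).
\end{equation}

Next, computing the terms with $m=1$ in \eqref{eq:diagrams} and using Lemma~\ref{lem:D} for the others,
\[
\int D_tG_t^x=\sum_{a<a'}4\pi\int_0^tg_{2(t+\tau)}(x_a-x_{a'})\,\cV(t-\tau)\dd\tau+O(\ell(t)^{-2}).
\]
The sum is largest for $x=0$, where it equals $\gamma\log2/\ell(t)+O(\ell(t)^{-2})$. Also $\ell_k/\ell_{k+1}=1+\log2/\ell_k+O(\ell_k^{-2})$. Since $z_{k+1}-z_k=z_k\int D_{\tau_k}G_{\tau_k}^x+O(e_k/\ell_k)$, we deduce from \eqref{eq:ek} that
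\begin{equation}\label{eq:zk}
z_{k+1}\le z_k\Bigl(\frac{\ell_k}{\ell_{k+1}}\Bigr)^\gamma\bigl(1+O(\ell_k^{-2})\bigr)+C2^{-k/4}e_0,
\end{equation}
with equality when $x=0$ and $e_0=0$. Finally, $\sum_{j\le k}\ell_j^{-2}=O(1/\ell_k)$. So \eqref{eq:ek} and \eqref{eq:zk} imply
\begin{equation}\label{eq:growth}
\|u_k\|_{(\tau_k)}\le C(\ell_0/\ell_k)^\gamma\,\|u_0\|_{(\tau_0)}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:integer}}

Take $x=0$, $\tau_0=s$ and $u_0=G_s$. Then $z_k=\EE[Z_{\tau_k-s}(g_s)^h]$, and the equality case of \eqref{eq:zk} gives $z_k=(\ell_0/\ell_k)^\gamma(1+O(1/\ell_k))$. Any $t\in[s,t_*/4]$ lies between $\tau_k-s$ and $\tau_{k+1}-s$ for some $k$ with $\tau_k\asymp t$ and $\tau_{k+1}\le t_*$. By monotonicity in time, this proves \eqref{eq:sharpint}.

For \eqref{eq:kernel}, first let $t\le t_*$ and $d(x)>0$. Take the smallest $k\ge0$ such that $\tau_0\coloneqq2^{-k}t\le d(x)^2$, and let $u_0\coloneqq Q_{\tau_0}(x,\cdot)$. Each term of $D_{\tau_0}(x,\cdot)$ starts with a factor $G_\tau(x-y)$, where $\tau\le\tau_0$ and $y\in\Pi_\alpha$. For such $y$ we have $|x-y|^2\ge\tau_0/2$, so
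\[
G_\tau(x-y)\le(2\pi\tau)^{-h}\,\e^{-\tau_0/8\tau}\,\e^{-|x-y|^2/4\tau_0}\le CG_{2\tau_0+\tau}(x-y).
\]
Hence $D_{\tau_0}(x,\cdot)\le CD_{\tau_0}G_{2\tau_0}^x$, and $\|u_0\|_{(\tau_0)}\le C$ by Lemma~\ref{lem:D}. The semigroup property and \eqref{eq:growth} now give, for almost every $x$,
\begin{equation}\label{eq:row}
\|Q_t(x,\cdot)\|_{(t)}\le C\Lambda_t(x)^\gamma.
\end{equation}
This extends to $t_*<t\le1$. Indeed, by Lemma~\ref{lem:D} the operators $Q_\tau$, $\tau\le t_*$, are uniformly bounded for the norm $\|\cdot\|_{(t_*)}$, and we apply a bounded number of them.

Finally, by symmetry, the Cauchy--Schwarz inequality and \eqref{eq:row} with centers $x$ and $y$,
\[
Q_t(x,y)=\int Q_{t/2}(x,z)\,Q_{t/2}(y,z)\dd z\le C\,\Lambda_t(x)^\gamma\Lambda_t(y)^\gamma\,t^{-h}\e^{-A|x-y|/\sqrt t}.
\]
Since $A|x-y|\ge2\sum_a|x_a-y_a|$, this is \eqref{eq:kernel}. \qed

\end{document}
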